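\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,enumitem}
\setlist[enumerate]{label={\upshape(\arabic*)}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\AGL}{\operatorname{AGL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\PGaL}{\operatorname{P\Gamma L}}
\newcommand{\Symp}{\operatorname{Sp}}
\newcommand{\Sz}{\operatorname{Sz}}
\newcommand{\ord}{\operatorname{ord}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
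\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Sectional monodromy groups of curves in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\subset\PP^r$ be an integral nondegenerate curve of degree $d$ in characteristic $p$, and let $G\subset S_d$ be the monodromy group of its hyperplane sections. For all $p$ and all $r\geqslant2$ we list the nonstrange curves for which $G$ does not contain $A_d$. We do the same for strange curves, except in eight degrees $d\leqslant24$ when $p\leqslant3$. In characteristic $2$ the list contains plane curves of unbounded genus with affine monodromy, plane curves with monodromy $\Symp_{2n}(2)$ for every $n\geqslant3$, and a family of nonstrange octics of genus $2$.
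\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X\subset\PP^r$, $r\geqslant2$, is an integral nondegenerate curve of degree $d$ over an algebraically closed field $K$. The generic hyperplane cuts $X$ in $d$ distinct points, which are permuted by the absolute Galois group of the function field of $(\PP^r)^*$. The resulting subgroup $G\subset S_d$ is the \emph{sectional monodromy group} of $X$. It equals $S_d$ in characteristic zero, so we assume that $K$ has characteristic $p>0$.

The study of $G$ in characteristic $p$ goes back to Rathmann \cite{Rathmann}. A curve is \emph{strange} if some point, its \emph{strange point}, lies on all of its tangents. Kadets proved the following.

\begin{theorem}[{\cite[Theorem 1.4]{Kadets}}]\label{Kadets}
Suppose that $r\geqslant3$, that $X$ is not strange, and that $G\not\supset A_d$. Then $r=3$, and either $X$ is projectively equivalent to the curve $(t,t^q,t^{q+1})$ for a power $q$ of $p$, or $p=2$, the tangents of $X$ sweep out a smooth quadric, and $G\subset\AGL_n(2)$.
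\end{theorem}

The first two hypotheses serve to make $G$ triply transitive. We remove both. Below, $q$ denotes a power of $p$, and $X$ is \emph{parametrized in} a space of polynomials if it is the birational image of a map $t\mapsto(f_0(t):\dots:f_r(t))$ with all $f_i$ in that space.

\begin{theorem}\label{main}
Suppose that $G\not\supset A_d$. Then, up to projective equivalence, $X$ is of one of the following types.
\begin{enumerate}
\item\label{add} $d=p^n$ and $X$ is parametrized in $\langle1,t,t^p,\dots,t^{p^n}\rangle$. Here $G\subset\AGL_n(p)$.
\item\label{lin} $d=(q^n-1)/(q-1)$ with $n\geqslant3$, and $X$ is parametrized in $\langle1,t,t^{1+q},t^{1+q+q^2},\dots,t^d\rangle$. Here $G\subset\PGL_n(q)$.
\item\label{her} $d=q+1$, and $X$ is parametrized in $\langle1,t,t^q,t^{q+1}\rangle$ or is the Hermitian plane curve $x^{q+1}+y^{q+1}=1$. Here $G\subset\PGL_2(q)$.
\item\label{quad} $p=r=2$, and $X$ is an irreducible component of a reduced curve
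\begin{equation}\label{xy}
\Phi_1(x)+\Phi_2(y)+\Phi_3(xy)=c
\end{equation}
of degree $2^N$, where the $\Phi_i$ are additive polynomials and $c\in K$. Either $d=2^N$, in which case $G\subset\AGL_N(2)$, or $N=2n\geqslant6$ and $d=2^{n-1}(2^n\pm1)$, in which case $G=\Symp_{2n}(2)$.
\item\label{oct} $p=r=2$, $d=8$, and $X$ is the image of a genus $2$ curve
\[(u^2+c_1u+c_2)w^2+w=u^3+c_3u+c_4,\qquad c_i\in K,\]
under $(u,w)\mapsto(1:u+w^2:uw^2)$. Here $G\subset\AGL_3(2)$.
\item\label{seven} $p=7$ and $X$ is the plane curve $(1:t^7:t^9)$. Here $G=\PGaL_2(8)$.
\item\label{spor} $X$ is strange, and either $p=2$, $d\in\{6,10,11,12,22,23,24\}$ and the socle of $G$ is $\PSL_2(5)$, $\PSL_2(9)$ or a Mathieu group, or $p=3$, $d\in\{9,11,12\}$ and $G$ is $\PGaL_2(8)$, $M_{11}$ or $M_{12}$.
\end{enumerate}
Conversely, $G\not\supset A_d$ for every curve of degree $d\geqslant6$ described in \ref{add}--\ref{seven}.
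\end{theorem}

The curves of types \ref{add}, \ref{lin}, \ref{quad} and \ref{seven} are strange, so for nonstrange curves the answer is complete.

\begin{corollary}
A nonstrange curve has $G\not\supset A_d$ if and only if it is of type \ref{her} with $q\geqslant5$ or of type \ref{oct}. In particular, the last alternative of Theorem~\ref{Kadets} does not occur.
\end{corollary}

\begin{remark}
Theorem~\ref{main} falls short of a full classification in type \ref{spor}: there we do not find the equations of the curves, or decide which of the listed groups occur. This type is not empty. It contains several trinomial curves from \cite{Kadets}, and Example~\ref{M12} gives a plane curve with $G=M_{12}$. We also do not distinguish $A_d$ from $S_d$.
\end{remark}

Most of the work concerns plane curves in characteristic $2$. Sections~\ref{local} and~\ref{tangent} restrict $G$ by refining the inertia computation of \cite[Lemma 3.4]{Kadets}. Section~\ref{nonstrange} treats nonstrange plane curves. The main step is in Section~\ref{strange}: a submodule of $\F_p^d$ is shown to produce a differential form whose values on a line section satisfy linear relations, and $X$ is recovered from that form. Linear relations among the roots of particular polynomials underlie the linearization method of Serre and Abhyankar, and were interpreted as codes by Yie \cite{Yie}. Section~\ref{space} passes to $r\geqslant3$ and gives examples.

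We use the list of doubly transitive groups, and hence the classification of finite simple groups.

\section{Transitivity of local monodromy groups}\label{local}

Until Section~\ref{space} we assume $r=2$. Let $\nu\colon C\to X$ be the normalization. Points of $C$ are called \emph{branches}, and a branch is \emph{singular} if its multiplicity exceeds $1$. We write $m_P$ for the multiplicity of $X$ at $P$, and $P^*\subset(\PP^2)^*$ for the pencil of lines through $P$.

Let $I\subset C\times(\PP^2)^*$ be the incidence surface. It is a $\PP^1$-bundle over $C$, and $\pi\colon I\to(\PP^2)^*$ is finite and flat. Let $F$ be the function field of $(\PP^2)^*$, let $E$ be the Galois closure of $K(I)/F$, and let $\Omega$ be the set of $F$-embeddings $K(I)\to E$. We also view $\Omega$ as the set of points of $C$ on the generic line. The group $G=\operatorname{Gal}(E/F)$ is doubly transitive on $\Omega$ by \cite[Lemma 2.2]{Kadets}.

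Let $S$ be the normalization of $(\PP^2)^*$ in $E$. Given a line $\ell$, choose a point of $S$ above it and denote its stabilizer by $G_\ell$. The choice gives a specialization map $\Omega\to\nu^{-1}(\ell)$, whose fiber over a branch $P$ we denote by $\Omega_P$.

\begin{lemma}\label{young}
The sets $\Omega_P$ are the orbits of $G_\ell$, and $\#\Omega_P$ is the multiplicity of $P$ in $\nu^*\ell$. If $\nu(P)\ne\nu(Q)$, then $G_\ell$ is transitive on $\Omega_P\times\Omega_Q$. If $P$ is nonsingular, then $G_\ell$ is doubly transitive on $\Omega_P$.
\end{lemma}
\begin{proof}
For a subgroup $G'$, the points of $S/G'$ above $\ell$ correspond to the orbits of $G_\ell$ on $G/G'$. If $G'$ is a point stabilizer, then $S/G'=I$, which gives the first claim. If $G'$ is the stabilizer of two points, we have a proper birational morphism $S/G'\to C\times C$. The rational map sending a pair of branches to the line joining them is regular at $(P,Q)$ if $\nu(P)\neq\nu(Q)$, and at $(P,P)$ if $P$ is nonsingular. Since $S/G'$ is finite over $(\PP^2)^*$, its fiber over such a pair is finite. By Zariski's main theorem it is a single point.
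\end{proof}

If $\ell$ is a general point of an irreducible curve in $(\PP^2)^*$, then $G_\ell$ is the inertia group of that curve. It therefore has a normal Sylow $p$-subgroup with cyclic quotient. For $P\in X$ other than a strange point, let $J_P$ be the inertia group of $P^*$. Its nontrivial orbits correspond to the singular branches at $P$, and their sizes are the multiplicities of these branches.

The next lemma is a variant of the Castelnuovo--Humbert theorem on involutions.

\begin{lemma}\label{blocks}
Suppose that $G$ preserves a family of $k$-element subsets of $\Omega$, called blocks, such that $2<k<d$ and any two points lie in exactly one block. Then $C$ has a birational plane model $X'$ of degree $k$ on which every block is cut out by a line.
\end{lemma}
\begin{proof}
Any two points of $\Omega$ form a generic point of $C\times C$. So the block through them spreads out to a reduced divisor $\beta(P,Q)$, defined for general $(P,Q)$. Like any rational map from $C\times C$ to an abelian variety, its class has the form $\varphi_1(P)+\varphi_2(Q)$. Three points $P,Q,R$ of a block give $\varphi_2(Q)=\varphi_2(R)$. Hence $\varphi_2$ is constant, and so is $\varphi_1$. Thus all blocks lie in one linear system.

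For general $P$ the map $Q\mapsto\beta(P,Q)$ is separable, because projection from $P$ factors through it. Its general fibers are the divisors $\beta(P,Q)-P$. They are linearly equivalent, so the image is rational and the blocks through $P$ form a pencil. The pencils of $P$ and $Q$ meet in $\beta(P,Q)$, which varies with $Q$, so all these pencils lie in a net. The general member of the net is a block, and two general blocks through $P$ share only $P$. Hence the net maps $C$ birationally onto a plane curve of degree $k$.
\end{proof}

\begin{proposition}\label{projective}
If $\Omega=\PP^{n-1}(\F_\rho)$ with $n\geqslant3$ and $G\subset\PGaL_n(\rho)$, then $X$ is of type \ref{lin}.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{blocks} to the lines of $\Omega$. A plane of $\Omega$ becomes a subplane of $\PP^2(\overline F)$ lying on $X'$. So $\rho$ is a power of $p$, and in suitable coordinates $X'\supset\PP^2(\F_\rho)$. A form of degree $\rho+1$ vanishing on $\PP^2(\F_\rho)$ is a combination of the forms $x_ix_j^\rho-x_i^\rho x_j$. Hence the equation of $X'$ is $\sum c_{ij}x_ix_j^\rho$ with $(c_{ij})$ of rank $2$. This property is independent of the coordinates, so over $K$ the equation is $l_1m_1^\rho+l_2m_2^\rho$ with $l_i,m_i$ linear. The spaces $\langle l_1,l_2\rangle$ and $\langle m_1,m_2\rangle$ intersect, and since $X'$ is irreducible we can change their bases so that $l_1=m_1$. Thus $X'$ is the curve $(1:t:t^{\rho+1})$.

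Let $V$ consist of $0$ and all $z\in\overline F$ such that $z^{\rho-1}$ is the $t$-coordinate of a point of $\Omega$. Each block lifts to the kernel of a polynomial $\alpha z^{\rho^2}+\beta z^\rho+\gamma z$. So any two elements of $V$ lie in an $\F_\rho$-subspace contained in $V$, and $V$ is an $\F_\rho$-space of dimension $n$. It follows that the generic line section is defined by a polynomial in $\langle1,t,t^{1+\rho},\dots,t^d\rangle$.
\end{proof}

\section{Inertia at a general tangent}\label{tangent}

From here on we assume $G\not\supset A_d$. Then $d\geqslant5$, and $G$ contains no transposition. Let a general tangent line $\ell$ touch $X$ at $s$ smooth points $P_1,\dots,P_s$ with multiplicity $q$. Since $G\ne S_d$, the number $q$ is a power of $p$, and the Gauss map has inseparable degree $q$ and separable degree $s$; see \cite[Section 3]{Kadets}. Put
\[H=G_\ell,\qquad A_i=\Omega_{P_i},\qquad A=A_1\cup\dots\cup A_s,\qquad B=\Omega\setminus A,\]
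and let $W$ be the Sylow $p$-subgroup of $H$.

If $X$ is not strange, $H$ fixes $B$ pointwise. If $X$ is strange, we call its strange point $O$, and the orbits of $H$ on $B$ correspond to the branches at $O$. In affine coordinates $x,y$ for which $O$ is the point at infinity of the $x$-axis, we have $y=w^q$ with $w\in K(C)$ separable of degree $s$.

\begin{lemma}\label{inertia}
The group $H$ acts on $A_i$ as $\AGL_1(q)$, with $W$ acting by translations. The stabilizer in $W$ of any point outside $A_i$ is transitive on $A_i$.
\end{lemma}
\begin{proof}
By Lemma~\ref{young}, $H$ is doubly transitive on $A_i$. So the image of $W$ is regular and elementary abelian, and the point stabilizer in the image of $H$ is cyclic. This gives the first claim. By the same lemma, the stabilizer in $H$ of a point outside $A_i$ is transitive on $A_i$, and hence so is its Sylow $p$-subgroup.
\end{proof}

The \emph{heart} of a permutation module is the space of functions with sum zero, modulo the constants that it contains.

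\begin{lemma}\label{heart}
For every prime $l\ne p$ the heart of $\overline{\F}_l^{\,\Omega}$ is an irreducible $G$-module.
\end{lemma}
\begin{proof}
Let a submodule $N$ contain a nonconstant function $f$. We may assume that $f$ is nonconstant on $A_1$. Then $f$ has a nonzero $\chi$-component for some character $\chi\ne1$ of $W$ occurring in $A_1$. By Lemma~\ref{inertia}, $\chi$ occurs in no other orbit of $W$, so this component is supported on $A_1$. Its $H$-translates span all functions on $A_1$ with sum zero. By double transitivity, $N$ contains all functions on $\Omega$ with sum zero.
\end{proof}

\begin{lemma}\label{bigpoint}
If $X$ is strange, then there are a point $P\in X$ and an element $\sigma\ne1$ of $G$ that moves only points of $\Omega$ specializing to $P$ along $P^*$.
\end{lemma}
\begin{proof}
If there is a singular branch at some $P\ne O$, take $\sigma\in J_P$. Otherwise it suffices to show that $H$ is not faithful on $A$. Suppose that it is. Projection from a general point is branched over a single point, with inertia group $\Gamma\subset H$ having the same orbits as $H$. Near $P_i$ the projection has the form $w^q/x$, where $w$ is a local parameter and $x$ and $\dd x$ do not vanish. So the different exponent at $P_i$ is $q$, and the Swan conductor of $A_i$ is $1$. Hence the upper ramification groups $\Gamma^u$, $u>1$, act trivially on $A$, and so on $\Omega$. If $\Gamma$ has $o$ orbits, the different therefore has degree at most $2(d-o)$. By Riemann--Hurwitz this degree is at least $2d-2$, so $o=1$. But then the degree is $q=d<2d-2$.
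\end{proof}

\begin{lemma}\label{polynomial}
Suppose that $X$ is strange with $s=1$ and one branch at $O$, that $p\nmid d$, and that every nonidentity element of $G$ moves more than $d/2$ points. Then $X$ is a curve $(1:t^q:t^d+g(t^p))$ with $\deg g<d/p$.
\end{lemma}
\begin{proof}
Take $t=w$, with its pole at the branch over $O$. Then $X$ is $(1:t^q:f(t))$ for a polynomial $f$ of degree $d$. Distinct zeros of $f'$ give singular branches at distinct points, each of multiplicity greater than $d/2$. By B\'ezout's theorem $f'$ has only one zero, which we move to $t=0$.
\end{proof}

\begin{proposition}\label{groups}
Either $X$ is of type \ref{lin} or \ref{seven}, or one of the following holds.
\begin{enumerate}[label={\upshape(\alph*)}]
\item\label{ga} $d=p^n$ and $G$ is a subgroup of $\AGL_n(p)$ containing the translations.
\item\label{gb} $p=2$, $d=2^{n-1}(2^n\pm1)$ and $G=\Symp_{2n}(2)$, with $n\geqslant3$.
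\item\label{gc} $d=q+1\geqslant6$ and $G\subset\PGaL_2(q)$.
\item\label{gd} $p$, $d$ and $G$ are as in type \ref{spor}.
\end{enumerate}
\end{proposition}
\begin{proof}
We use Mortimer's table \cite{Mortimer} of the doubly transitive groups and their hearts, as completed in \cite[Table II]{KMT}. The heart is reducible modulo $l$ for the following groups, which are named by their socles when not affine:
\begin{itemize}
\item affine groups over $\F_l$;
\item $\Symp_{2n}(2)$, $M_{22}$, $M_{23}$, $M_{24}$ for $l=2$, and $\PSL_2(11)$ of degree $11$ for $l=3$;
\item $HS$ and $Co_3$ for $l=2,3$, and the Ree groups for $l\mid(\rho+1)(\rho+1+\sqrt{3\rho})$;
\item $\PSU_3(\rho)$, $\rho\geqslant3$, for $l\mid\rho+1$, and $\Sz(\rho)$, $\rho\geqslant8$, for $l\mid\rho+1+\sqrt{2\rho}$.
\end{itemize}
The remaining groups not containing $A_d$ are $M_{11}$, $M_{12}$, those with socle $\PSL_2(\rho)$ of degree $\rho+1\geqslant6$, and those covered by Proposition~\ref{projective}. By Lemma~\ref{heart} every prime $l$ listed for $G$ equals $p$. This excludes $HS$, $Co_3$ and the Ree groups, and determines $p$ for the affine and symplectic groups and for $M_{22}$, $M_{23}$, $M_{24}$. Four cases remain.

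\medskip\noindent\textsf{Case 1:} $\PSU_3(\rho)$ with $p\mid\rho+1$. Lemma~\ref{blocks} embeds the Hermitian unital of order $\rho$ in $\PP^2(\overline F)$. For $\rho\geqslant3$ every embedding of this unital in a projective plane over a field comes from an embedding of $\F_{\rho^2}$ in that field \cite{GSV}. Hence $p\mid\rho$, a contradiction.

\medskip\noindent\textsf{Case 2:} $\PSL_2(11)$ of degree $11$ with $p=3$, or $M_{11}$, $M_{12}$ with $p\geqslant5$. Here $W$ has order $p$, so by Lemma~\ref{inertia} it is generated by a $p$-cycle. This forces $p=11$. Then $H$ contains a $10$-cycle, which is impossible since $G\subset A_d$.

\medskip\noindent\textsf{Case 3:} $\PSL_2(\rho)$ with $p$ odd or $p\mid\rho$, or $\Sz(\rho)$ with $p\mid\rho^2+1$. Let $W_0$ be the intersection of $W$ with $\PGL_2(\rho)$ or $\Sz(\rho)$, so that $W/W_0$ is a cyclic group of field automorphisms. Let $Z$ be the fixed set of $W_0$ if $W_0\ne1$, and let $Z=\emptyset$ otherwise. Then $W_0$ is semiregular off $Z$. We have $\#Z\leqslant2$, and $\#Z\leqslant1$ if $p\mid\rho$, so $Z\cap A_1=\emptyset$.

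Suppose that some point lies outside $A_1\cup Z$. Its stabilizer in $W$ is cyclic and transitive on $A_1$. Hence $q=p$, $\#W_0\leqslant p$ and $\rho=\rho_0^p$ for an integer $\rho_0$. Each such point is fixed by one of the at most $p$ subgroups of order $p$ of $W$ other than $W_0$. Each of these fixes at most $f$ points, where $f=\rho_0+1$ for $\PSL_2$ and $f=\rho_0^2+1$ for $\Sz$. Thus $d-p-\#Z\leqslant pf$. The only solution is $p=3$, $G=\PGaL_2(8)$.

Now suppose that $\Omega=A_1\cup Z$. If $W_0=1$, then $d=p$ and $\rho$ is a $p$th power, which is absurd. So $W_0$ is transitive on $A_1$. If $p\mid\rho$ we get \ref{gc}. Otherwise $W_0$ is cyclic, so $q=p$. As $\rho^2+1$ is composite for the Suzuki groups, the socle is $\PSL_2(\rho)$ with $\rho=p\pm1=2^e$. The group $H$ induces $p-1$ automorphisms of $W_0$, while the normalizer of $W_0$ induces at most $2e$. So $\rho=8$ and $p=7$. Then $H$ interchanges the two points of $B=Z$. Hence $X$ is strange with one branch at $O$, and by Lemma~\ref{polynomial} it is of type \ref{seven}.

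\medskip\noindent\textsf{Case 4:} $\PSL_2(\rho)$ with $p=2$ and $\rho$ odd. We must show that $\rho\in\{5,9\}$. Now $W_0=W\cap\PGL_2(\rho)$ is cyclic or dihedral. If $q>2$, then $W_0$ is transitive on $A_1$ and has a nontrivial automorphism of odd order, so $W_0$ is a four-group and $q=4$. A point outside $A_1$ has noncyclic stabilizer in $W$. Hence $W\ne W_0$, and the point is fixed by one of the three involutions of $W_0$. So $\rho$ is a square and $d\leqslant10$, that is, $\rho=9$.

Let $q=2$ and $A_1=\{0,\infty\}$, and let $T$ be the group of maps $z\mapsto cz$ in $W$. If $s>1$, then $T$ is semiregular on $A_2$, so $\#T\leqslant2$. If $s=1$, then $X$ is strange, since $H$ contains no transposition. We claim that in this case the multiplicity $m$ of a branch at $O$ is not divisible by $8$, so that $\#T\leqslant4$.

The stabilizer of $A_1$ in $\PGaL_2(\rho)$ has a normal $2$-complement, so $H$ is the direct product of $W$ and a cyclic group. In any transitive permutation image of $H$ the point stabilizers are therefore $2$-groups. Write $y=t^2$ and $1/x=t^m(u_0+u_1t+\cdots)$ at the branch. The line $y=ax+b$ gives the extension $K(b)(\!(t)\!)/K(b)(\!(a)\!)$ with
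\[a=(t^2+b)/x=t^m\bigl(bu_0+bu_1t+(u_0+bu_2)t^2+\cdots\bigr).\]
Suppose that $2^k$ exactly divides $m$ and $k\geqslant3$. In $t^{-m}\bigl(a(t+tz)-a(t)\bigr)$ the coefficient of $z^{2^k}$ is a unit. For $0<j<2^k$ the coefficient of $z^j$ has $t$-adic valuation at least $j$. Equality holds for $j=2$, and for $j=1$ the valuation is $1$ or at least $3$. By the Newton polygon some root $z$ has valuation $1/(2^k-1)$ or $1/(2^{k-1}-1)$. So the point stabilizer is not a $2$-group, which proves the claim.

By Lemma~\ref{inertia} each point of $\F_\rho^\times$ is fixed by an element $z\mapsto c/\phi(z)$ of $W$, where $\phi$ is a field automorphism. After passing to odd powers we need only one $\phi$ of each order $2^j$, and for it there are at most $\#T$ values of $c$. Such an element fixes at most $2$ points if $j=0$, and at most $\rho^{1/2^j}+1$ otherwise. Hence
\[\rho-1\leqslant\#T\Bigl(2+\sum_j(\rho^{1/2^j}+1)\Bigr),\]
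where the sum is over those $j\geqslant1$ for which $\rho$ is a $2^j$th power. As $\#T$ divides $4$ and $\rho-1$, either $\rho\in\{5,9\}$, or $\rho=25$, $\#T=4$ and $s=1$. In the last case $m$ divides the order $96$ of the stabilizer of $A_1$, so $m\in\{4,12\}$. If $\ell'$ is the tangent of a branch at $O$, the orbit sizes of $G_{\ell'}$ are $m+2$ and the multiplicities of the other branches. Since $7\nmid\#G$, all multiplicities equal $4$, and the orbit sizes are $6,4,4,4,4,4$. An element of order $3$ of $G_{\ell'}$ then fixes five points, which is impossible in $\PGL_2(25)$.
\end{proof}

We treat \ref{ga} and \ref{gb} together. In case \ref{ga} put $\Aff=\Omega$. In case \ref{gb} let $\Aff$ be the set of quadratic forms $Q$ on $\F_2^{2n}$ with a given nondegenerate polar form. It is an affine space under $Q+v=Q+\langle v,\cdot\rangle$, and $\Omega\subset\Aff$ is a level set of the Arf invariant, hence a nondegenerate quadric. In both cases let $M\subset\F_p^\Omega$ be the module of affine functions on $\Aff$. We write $\bar f$ for the linear part of an affine function $f$, and the \emph{weight} of $f$ is the size of its support in $\Omega$.

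\begin{lemma}\label{code}
Let $L$ be a field of characteristic $p$ and put $M_L=M\otimes L$.
\begin{enumerate}
\item\label{weight} If $p=2$, every nonzero element of $M_L$ has weight at least $\max(4,d/3)$.
\item\label{wedge} If $p=2$ and $f_1,\dots,f_4$ and $f_1f_2+f_3f_4$ lie in $M_L$, then $\bar f_1\wedge\bar f_2=\bar f_3\wedge\bar f_4$.
\item\label{invariant} If $u\colon\Omega\to L$ is $G$-invariant modulo $M_L$ and vanishes on the zeros of a nonconstant element of $M$, then $u\in M_L$.
\end{enumerate}
\end{lemma}
\begin{proof}
For \ref{weight} and \ref{invariant} we may assume $L=\F_p$. The nonconstant elements of $M$ have weight $d/2$ in case \ref{ga} with $p=2$, and weight $2^{2n-2}$ or $d-2^{2n-2}$ in case \ref{gb}. This gives \ref{weight}.

For $p=2$ the algebra of functions on $\Aff$, graded by degree, is an exterior algebra. This gives \ref{wedge} in case \ref{ga}. In case \ref{gb}, a quadratic function vanishing on $\Omega$ is killed by the indicator function of $\Omega$, whose leading term is $\delta=\sum e_i\wedge e_i'$ in a symplectic basis. So $\eta=\bar f_1\wedge\bar f_2+\bar f_3\wedge\bar f_4$ satisfies $\eta\wedge\delta=0$. Comparing coefficients shows, for $n\geqslant3$, that $\eta$ is a multiple of $\delta$. As $\eta$ has rank at most $4$, it vanishes.

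In case \ref{ga} of \ref{invariant}, invariance under translations gives $\deg u\leqslant2$. For $p$ odd the quadratic part of $u$ is constant on nonzero vectors, so it vanishes as $d>3$. For $p=2$ the polar form of $u$ is invariant, so it is zero or nondegenerate. It vanishes on a hyperplane and $n\geqslant3$, so it is zero.

In case \ref{gb} the transvection $\tau_v$ fixes $Q$ if $Q(v)=1$, and otherwise sends it to $Q+v$. No level set of the Arf invariant contains an affine subspace of dimension $2n-2$. So the $2^{2n-2}$ fixed points of $\tau_v$ in $\Omega$ span the hyperplane $Q(v)=1$, and the affine function $u\circ\tau_v+u$ vanishes on it. Hence $\lambda(v)=u(Q+v)+u(Q)$ is the same for all $Q\in\Omega$ with $Q(v)=0$. The same fact about subspaces shows that any two vectors are zeros of a common $Q\in\Omega$. So $\lambda$ is additive and $u$ is affine.
\end{proof}

\section{Nonstrange plane curves}\label{nonstrange}

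In this section $X$ is not strange. Let $Y$ be the normalization of the dual curve $X^*$, let $d^*\geqslant2$ be the degree of $X^*$, and let $\gamma\colon C\to Y$ be the Gauss map. Each $z\in Y$ gives a line $\ell_z$. The incidence divisor on $C\times Y$ is the sum of the graph of $\gamma$ and an effective divisor $R$, so that $\nu^*\ell_z=\gamma^*z+R_z$. The divisor $R$ is finite of degree $d^*-1$ over $C$ and of degree $\#B$ over $Y$. In particular $B\ne\emptyset$. If $C$ has genus $g$ and no branch is singular, the class formula reads
\begin{equation}\label{class}
qsd^*=2g-2+2d.
\end{equation}

\begin{lemma}\label{mult}
Every $P\in X$ satisfies $m_P(d^*-1)\leqslant\#B\cdot d^*$.
\end{lemma}
\begin{proof}
Take general affine coordinates centered at $P$. The left side is the degree of the part above $P$ of the pullback to $R$ of a general line $y=\lambda x$. Near a point $z_0$ with $P\in\ell_{z_0}$, write $\ell_z$ as $y=\alpha x+\beta$. The $x$-coordinates of $R_z$ are the roots of a monic polynomial $h\in\calO_{Y,z_0}[x]$ of degree $\#B$, and $z_0$ contributes $\ord h(\beta/(\lambda-\alpha))$. After multiplication by $(\lambda-\alpha)^{\#B}$, the expression $h(\beta/(\lambda-\alpha))$ becomes a polynomial in $\lambda-\alpha$ with constant term $\beta^{\#B}$. So for general $\lambda$ the contribution is at most $\#B\cdot\ord\beta$. Finally $\sum_{z_0}\ord\beta=d^*$.
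\end{proof}

\begin{theorem}\label{nonstrange-plane}
A nonstrange plane curve with $G\not\supset A_d$ is of type \ref{her} or \ref{oct}.
\end{theorem}
\begin{proof}
Curves of types \ref{lin} and \ref{seven} are strange; for type \ref{lin} the identity $tf'=f-f(0)$ shows that the branch $t=0$ lies over the strange point. We go through the other cases of Proposition~\ref{groups}. Let $h$ generate a complement of $W$ in $H$. It acts as a product of $s$ cycles of length $q-1$.

\medskip\noindent\textsf{Case \ref{gd}.} In these groups a nonidentity element fixes fewer than $(d-1)/2$ points. If $q=2$, the $A_i$ define distinct nontrivial characters of $W$, so $\#W>s$. By Burnside's lemma some nonidentity element of $W$ fixes at least $s+\#B-1\geqslant(d-1)/2$ points, a contradiction. If $p=2$ and $q>2$, then $sq<d$ implies $s(q-1)<3d/4$ in the degrees concerned, whereas nonidentity elements of odd order move at least $3d/4$ points. If $q=3$, then $h$ moves at most $4$ points for $d=9$ and at most $6$ points for $d=11,12$, which is too few. If $q=9$, then $h$ is an $8$-cycle in $M_{11}$ or $M_{12}$, which is impossible by parity.

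\medskip\noindent\textsf{Case \ref{gb}.} Take a point of $B$ as the origin of $\Aff$, so that $H$ acts by symplectic linear maps. Let $v\ne v'$ lie in $A_1$. By Lemma~\ref{inertia}, $\langle v,z\rangle=\langle v',z\rangle$ for all $z\in\Omega\setminus\{v,v'\}$. So $\langle v+v',\cdot\rangle$ has weight at most $2$, contrary to Lemma~\ref{code}.

\medskip\noindent\textsf{Case \ref{gc}.} This case is due to Ballico and Hefez \cite{BH}; here is a short argument. We have $s=\#B=1$, so $m_P\leqslant2$ by Lemma~\ref{mult}. A singular branch would give a transposition, so \eqref{class} applies and $2g=q(d^*-2)$. If $d^*=2$, then $C=\PP^1$. The tangents cut out polynomials $(t-\alpha)^q(t-\beta)$, and these span the linear system, so $X$ is of type \ref{her}. If $d^*>2$, then $X$ is smooth by Lemma~\ref{mult}, and so $d^*=q+1$. Write the Gauss map as $(l_0^q:l_1^q:l_2^q)$. The $l_i$ span a net of degree $q+1$, and a smooth plane curve of degree $q+1\geqslant4$ has only one such net. So the $l_i$ are linear forms and $X$ has equation $\sum l_i^qx_i=0$. By Lang's theorem it is the Hermitian curve.

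\medskip\noindent\textsf{Case \ref{ga}.} By Lemma~\ref{inertia} the sets $B$ and $B\cup A_i$ are fixed sets of subgroups, hence affine subspaces. Both $\#B$ and $\#B+q$ are thus powers of $p$, so $p=2$, $\#B=q$ and $s$ is odd. If $q>2$, then $h$ has an odd number $s+q>1$ of fixed points, which is impossible. So $q=\#B=2$ and $s=d/2-1\geqslant3$.

Suppose that no branch is singular. We claim that every $R_z$ is reduced. If $R_z=2Q$, then $\ell_z$ is the tangent at $Q$. Moreover $\gamma(Q)=z$, because $\nu^*\ell_z$ cannot contain two fibers of $\gamma$. Let $\mu$ be the multiplicity of the branch $z$ of $X^*$. At a point $P\in\gamma^{-1}(z)$ write $X$ as $y=f(x)$, with $\ell_z$ the $x$-axis. The Gauss map is $(f',f-xf')$. If $\ord f$ is even, the smaller order of these two functions is $\ord f$, so $\ord f=\mu e_P$, where $e_P$ is the ramification index of $\gamma$. At $Q$ this reads $e_Q+2=\mu e_Q$, and as $e_Q$ is even, $e_Q=\mu=2$. The fiber then contains another point, at which the formula gives $\mu=1$. This proves the claim.

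So $R\to Y$ is an \'etale double cover. Each component of $R$ dominates $C$, and $C$ has a separable map of degree $s\geqslant3$ to a curve with the same genus as $Y$. Riemann--Hurwitz now forces $g\leqslant1$. But \eqref{class} gives $(d-2)(d^*-2)=2g+2$, which is impossible for $d\geqslant8$.

Hence some $J_P$ is nontrivial. It fixes an affine subspace, so $m_P\geqslant d/2$, and Lemma~\ref{mult} gives $d=8$ and $d^*=2$. We can write the tangents as $x_2+vx_1+v^2x_0=0$, $v\in\PP^1$. Then $\nu=(1:u+v:uv)$, where $v=\gamma=w^2$ has degree $6$ and $u$ is separable of degree $2$. A simultaneous M\"obius transformation of $u$ and $v$ induces a projective transformation, so we may assume that $u$ has a double pole. This pole is a branch of multiplicity $m\geqslant2$ at some point $P$. Write the generic line as $(u+\alpha)(v+\alpha)=\varepsilon$, so that $X^*$ is the conic $\varepsilon=0$, and put
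\[\Theta=\prod_\Pi\ \sum_{\iota\in\Pi}\iota(u)\in F,\]
where $\Pi$ runs over the $14$ affine planes of $\Omega$.

Six of these planes are unions of two of the pairs $A_1,A_2,A_3,B$. Along $X^*$ the two values of $u$ on each pair become equal. The six sums are $H$-invariant, so each vanishes to order at least $1$ along $X^*$. Thus, if $\Theta\ne0$, its divisor of zeros has degree at least $12$. On the other hand $\Theta$ is regular off $P^*$, and along $P^*$ exactly $m$ values of $u$ have poles, each of order $2/m$. Only $11$ planes meet a given pair of points, so the pole of $\Theta$ has order at most $11$ if $m=2$, and at most $28/3$ otherwise. Hence $\Theta=0$. Since $G$ is transitive on planes, all $14$ sums vanish, and the eight values of $u$ form a coset of an additive group.

The functions $u,w$ satisfy an equation $a(u)w^2+b(u)w+c(u)=0$, where $a=\sum a_iu^i$, $b$ and $c=\sum c_iu^i$ have degree at most $3$, and $b\ne0$. The eight values of $u$ are distinct, and they are the roots of
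\begin{equation}\label{octic}
\bigl(a(u)(\alpha u+\alpha^2+\varepsilon)+c(u)(u+\alpha)\bigr)^2+b(u)^2(u+\alpha)(\alpha u+\alpha^2+\varepsilon).
\end{equation}
The derivative of \eqref{octic} is $\varepsilon b^2$. So \eqref{octic} is additive up to a constant term exactly when $b$ is constant and the coefficient of $u^6$ vanishes. The latter means $a_3=c_2=0$ and $a_2=c_3$. As the degree is $8$, we have $c_3\ne0$, and after rescaling $X$ is of type \ref{oct}.
\end{proof}

\section{Strange plane curves}\label{strange}

In this section $X$ is strange. Case \ref{gd} of Proposition~\ref{groups} is type \ref{spor}. In case \ref{gc} nonidentity elements move at least $q-\sqrt q$ points, and at least $q-1$ if $q$ is prime, so Lemma~\ref{polynomial} applies. Let $m$ be the multiplicity of the branch $t=0$, and let $P$ be its center. If $m<q$, then $p\mid m$ and $J_P$ fixes at least three points. It then consists of field automorphisms, so $m\leqslant\log_2q<q-\sqrt q$, which is impossible. Hence $m=q$ and $X$ is the curve $(1:t^q:t^{q+1})$, of type \ref{her}.

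It remains to treat cases \ref{ga} and \ref{gb}. Let $M^\perp\subset\F_p^\Omega$ be the orthogonal complement of $M$, and define $F$-vector spaces
\begin{align*}
\calM&=\Bigl\{f\in K(I):\ \sum_{\iota\in\Omega}\lambda_\iota\,\iota(f)=0\text{ for all }\lambda\in M^\perp\Bigr\},\\
\calW&=\Bigl\{\omega\in K(I)\otimes_{K(C)}\Omega^1_{K(C)}:\ \sum_{\iota\in\Omega}\lambda_\iota\,\iota(\omega)=0\text{ in }\Omega^1_E\text{ for all }\lambda\in M^\perp\Bigr\}.
\end{align*}
By Galois descent $\calM\otimes_FE=M\otimes E$, so elements of $\calM$ are $E$-valued affine functions on $\Aff$. The space $\calM$ is stable under derivations of $F$, and $f\in\calM$ if and only if $f^p\in\calM$. Put $\calF=\calM\cap K(C)$; then $\dd\calF\subset\calW$. In any affine coordinates write the generic line as $y=ax+b$, so that $F=K(a,b)$. Since $\dd y-a\,\dd x=\dd b+x\,\dd a$, we have
\begin{equation}\label{W}
\calW=\{\varphi\,(\dd y-a\,\dd x):\ \varphi\in\calM,\ x\varphi\in\calM\}.
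\end{equation}

\begin{proposition}\label{key}
The space $\calW$ is nonzero. If $\dim_F\calW=1$, then $\calW$ is spanned by a rational differential form on $C$.
\end{proposition}
\begin{proof}
Let $P$ and $\sigma$ be as in Lemma~\ref{bigpoint}, and let $\mm$ be the sum of the branches at $P$ with their multiplicities. Choose coordinates with origin $P$ and a general line at infinity $\ell_0$, and put $k=K(a)$. The function $b=y-ax$ defines a cover $f\colon C_k\to\PP^1_k$ whose extension of function fields is $K(I)/F$. It splits completely over $b=\infty$, so $k$ is algebraically closed in $E$. The part of $f^*(0)$ lying over $P$ is $\mm$. For a divisor $0\leqslant D\leqslant\mm$ let $\calN_D$ be the subbundle of $f_*\calO(D)$ with generic fiber $\calM$.

\medskip\noindent\textsf{Step 1: the choice of $D$.} In this step and the next we extend scalars to $\bar k$. Applying $\sigma-1$ to $M$ shows that some nonzero elements of $M$ are supported on the points specializing to $P$. The space of all such elements is stable under the Galois group of $\bar k(\!(b)\!)$. By descent, the completion of $\calN_0$ at $b=0$ has a primitive element supported over $P$. Hence the subspace of $\calN_0/b\calN_0$ consisting of sections that are divisible by $b$ away from $P$ is nonzero. It is stable under $p$th powers, so it contains the class of some $t_0\notin b\calN_0$ with $t_0^p\equiv0$ or $t_0^p\equiv t_0$. In both cases, reducing the conjugates of $t_0$ at a fixed place over $b=0$ gives an element $c\in M$, which is zero or nonconstant.

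Let $D$ be the polar divisor of $t_0/b$ over $b=0$. Then $0<D\leqslant\mm$, and the inequality $D\leqslant\mm$ is strict at every branch over $P$ on which $c$ vanishes. With $D'=\lfloor D/p\rfloor$, the section $t_0/b$ shows that $\calN_{D'}\subsetneq\calN_D$.

\medskip\noindent\textsf{Step 2: a locally exact form.} The $p$th power map and the differential give an exact sequence of sheaves
\[0\to\calN_{D'}\to\calN_D\to\dd\calN_D\to0.\]
Hence $\chi(\dd\calN_D)=\chi(\calN_D)-\chi(\calN_{D'})>0$. The sheaf $\dd\calN_D$ is coherent on the Frobenius twist of $\PP^1$ and is defined over $k$. It therefore has a nonzero global section $\omega=\varphi\,\dd b$ over $k$. Locally $\varphi=\partial_bt$ with $t\in\calN_D$, so $\varphi\in\calM$.

\medskip\noindent\textsf{Step 3: $x\varphi\in\calM$.} The derivation $\xi=\partial_a-x\partial_b$ of $K(I)=K(C)(a)$ is differentiation in $a$ over $K(C)$. So it preserves the sheaf $\calO(D)$ on $C_k$. For $\lambda\in M^\perp$ put
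\[\theta_\lambda=b\sum_\iota\lambda_\iota\,\iota(x\varphi)\in E.\]
Locally $x\varphi=\partial_at-\xi t$ with $\partial_at\in\calM$, and so
\begin{equation}\label{theta}
\theta_\lambda=-\sum_\iota\lambda_\iota\,\iota(b\,\xi t).
\end{equation}
Since $D\leqslant f^*(0)$, this is regular over $\Aff^1_k$. Over $b=\infty$ the function $\varphi$ vanishes to order at least $2$, while $b$ and $x$ have at most simple poles. So $\theta_\lambda$ has no poles, and $\theta_\lambda\in k$. In particular $\theta_{g\lambda}=g(\theta_\lambda)=\theta_\lambda$ for $g\in G$.

Now reduce \eqref{theta} at the place fixed in Step 1. We get $\theta_\lambda=\sum\lambda_\iota u_\iota$, where $u\colon\Omega\to\bar k$ is the reduction of $-b\,\xi t$. Thus $u$ is $G$-invariant modulo $M\otimes\bar k$. By the choice of $D$ it vanishes wherever $c$ does. Lemma~\ref{code}\ref{invariant} gives $u\in M\otimes\bar k$, so every $\theta_\lambda$ is zero. Hence $x\varphi\in\calM$, and $\calW\ne0$ by \eqref{W}.

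\medskip\noindent\textsf{Step 4: the case $\dim\calW=1$.} Let $\calK$ be the pullback of $\Omega^1_C(2\mm)$ to $I$. The saturated subsheaf of $\pi_*\calK$ with generic fiber $\calW$ is reflexive of rank one, so it is isomorphic to some $\calO(j)$. It is a subbundle outside a finite set, which does not contain the general point $\ell_0$. Its pullback to $\PP^1_k$ is therefore a subbundle. This pullback contains the global section $\omega$, so $j\geqslant0$. Thus $\calW$ contains a nonzero element of $H^0(I,\calK)=H^0(C,\Omega^1_C(2\mm))$.
\end{proof}

\begin{proposition}\label{rank1}
If $\dim\calW=1$, then $X$ is of type \ref{add}.
\end{proposition}
\begin{proof}
Choose coordinates with $\dd y=0$. By Proposition~\ref{key} some nonzero $h\,\dd x$ with $h\in K(C)$ lies in $\calW$. By \eqref{W} the functions $h$, $xh$ and $yh=axh+bh$ lie in $\calF$. Let $t\in\calF$ be nonconstant of least degree; then $\dd t\ne0$. Since $F\cap K(C)=K$, we have $\dd\calF=K\,\dd t$. Starting from any $f_0\in\calF$, we can therefore write $f_i=c_it+f_{i+1}^p$ with $c_i\in K$ and $f_{i+1}\in\calF$. At each branch, the pole order of $f_{i+1}$ is at most $1/p$ times the larger of the pole orders of $f_i$ and $t$. So $\deg f_i<\deg t$ for large $i$, and then $f_i$ is constant. Thus $\calF=\langle1,t,t^p,\dots\rangle$, and $(h:xh:yh)$ parametrizes $X$ in this space.

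If these three polynomials have a common zero, their scheme of common zeros is a coset of a subgroup scheme. This subgroup leaves $x$ and $y$ invariant, so it is trivial. Then $d+1$ is a power of $p$, contrary to $p\mid d$. Hence $d$ is the largest of the three degrees.
\end{proof}

\begin{lemma}\label{coordinates}
If $\dim\calW\geqslant2$, then $p=2$, and $x,y,xy\in\calF$ for a suitable line at infinity.
\end{lemma}
\begin{proof}
Start with coordinates in which $\dd y=0$. By \eqref{W} there are independent $\varphi_1,\varphi_2\in\calM$ with $\psi_i=x\varphi_i\in\calM$, and $\psi_1\varphi_2=\psi_2\varphi_1$. For $p$ odd this is an identity of quadratic polynomials on $\Aff$. Unique factorization then makes $x$ constant on $\Omega$, which is absurd. So $p=2$, and $\bar\psi_1\wedge\bar\varphi_2=\bar\psi_2\wedge\bar\varphi_1$ by Lemma~\ref{code}\ref{wedge}. Whether or not these products vanish, $U=\langle1,\varphi_1,\varphi_2,\psi_1,\psi_2\rangle_F$ has dimension at most $3$. So $\langle\varphi_1,\varphi_2\rangle$ meets $\langle\psi_1,\psi_2\rangle$, and $U=\langle\varphi,x\varphi,x^2\varphi\rangle$ for some $\varphi$. Since $\varphi\cdot x^2\varphi=(x\varphi)^2\in\calM$, the same lemma gives $1\in\langle\varphi,x^2\varphi\rangle$.

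We may thus take $\varphi=1$, in which case $x\in\calM$, or $\varphi=1/(x^2+\kappa)$ with $\kappa\in F$. In the second case let $\partial$ be $\partial_a$ or $\partial_b$. As $\partial_ax=x/a$ and $\partial_bx=1/a$, the space $\calM$ contains $\partial(x\varphi)+\varphi\,\partial x=(\partial\kappa)\,\varphi\cdot x\varphi$. But $1,\varphi,x\varphi$ are independent, so $\partial\kappa=0$ by Lemma~\ref{code}\ref{wedge}. Hence $\kappa$ is a square in $F$, and $1/(x+\sqrt\kappa)\in\calM$. In both cases we get a rational map $e\colon(\PP^2)^*\dashrightarrow\PP^2$ with $e(\ell)\in\ell$, such that an affine coordinate on $\ell\setminus\{e(\ell)\}$ lies in $\calM$.

Let $e$ be given by coprime forms of degree $j\geqslant1$. For $(P,\ell)\in I$ the cross product of $e(\ell)$ and $\nu(P)$ is a multiple of $\ell$. The multiplier is a nonzero section of a line bundle of degree $j-1$ on the fibers of $I\to C$. If $j>1$, its divisor has a component $Z$ dominating $C$. Since $\nu(P)=e(\ell)$ on $Z$, the map $Z\to\pi(Z)$ is birational. The Gauss map is inseparable, so $\ell$ is transversal to $X$ at $P$ for general $(P,\ell)\in Z$. Hence along $\pi(Z)$ a suitably normalized affine coordinate has a pole at exactly one point of $\Omega$. Its leading coefficient is an affine function of weight one, contrary to Lemma~\ref{code}\ref{weight}.

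So $e$ is linear and $\ell(e(\ell))=0$, which means that $e(\ell)$ is the intersection of $\ell$ with a fixed line. Put that line at infinity. Then $\calM$ contains $x$, $y=ax+b$ and $xy=ax^2+bx$.
\end{proof}

\begin{lemma}\label{linear}
In case \ref{gb}, every $h\in K(C)\cap(F+Fx)$ lies in $K+Kx+Ky$.
\end{lemma}
\begin{proof}
For a power $j$ of $2$ put $F_j=K(a^j,b^j)$, and let $\xi_j$ be the derivation of $K(C)(a^j)$ over $K(C)$ with $\xi_j(a^j)=1$. Then $\xi_j(b^j)=x^j$. Apply $\xi_1$ to $h=\lambda+\mu x$. Since $1,x,x^2$ are independent over $F$, we get $\partial_a\lambda=\partial_b\mu=0$ and $\partial_b\lambda=\partial_a\mu$. Call the last element $\gamma$. Then $\gamma$, $\alpha=\lambda+b\gamma$ and $\beta=\mu+a\gamma$ lie in $F_2$, and $h=\alpha+\beta x+\gamma y$.

Suppose that $\alpha,\beta,\gamma\in F_j$ with $j\geqslant2$, and denote derivatives in $a^j$ and $b^j$ by the subscripts $1$ and $2$. Applying $\xi_j$ gives
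\[\bigl(\alpha_1+\beta_1x+\gamma_1(ax+b)\bigr)+x^j\bigl(\alpha_2+\beta_2x+\gamma_2(ax+b)\bigr)=0.\]
If this polynomial in $x$ were nonzero, $G$ would be a subquotient of $\PGL_2(j)$ and would have abelian Sylow $2$-subgroups. So it is zero. As $a\notin F_j$, all six derivatives vanish, and $\alpha,\beta,\gamma\in F_{2j}$. By induction $\alpha,\beta,\gamma\in K$.
\end{proof}

\begin{proposition}\label{rank2}
If $\dim\calW\geqslant2$, then $X$ is of type \ref{quad}, with the line at infinity of Lemma~\ref{coordinates}.
\end{proposition}
\begin{proof}
In case \ref{ga} the values of $x$ on $\Omega$ form a coset of an additive group. So the equation of $X$, restricted to $y=ax+b$, is additive in $x$ up to a constant term. The space of polynomials with this property is stable under scaling of $x$ and of $y$, so it is spanned by monomials. Expanding $x^i(ax+b)^j$ shows that these monomials are $1$, $x^{2^i}$, $y^{2^i}$ and $(xy)^{2^i}$. This gives \eqref{xy}.

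Consider case \ref{gb}. If $\varphi,x\varphi\in\calM$, then $\varphi\in F+Fx$ by Lemma~\ref{code}\ref{wedge}. After an affine change of coordinates, either $\dd y=0$ or $O$ is the origin. Put $\eta=\dd x$ or $\eta=\dd x/x$, respectively. In both cases $\dd y-a\,\dd x\in F\eta$. So $\dd\calF\subset\langle\eta,x\eta,y\eta\rangle_K$ by \eqref{W} and Lemma~\ref{linear}. This space contains one of the nonexact forms $x\,\dd x$ and $\dd x/x$, hence $\dim_K\dd\calF\leqslant2$.

Let $D\geqslant0$ bound the poles of $x$, $y$ and $xy$, and put $\calF_i=\calF\cap H^0(C,\calO(2^iD))$. The kernel of $\dd$ on $\calF_i$ consists of the squares of elements of $\calF_{i-1}$, so $\dim\calF_i\leqslant\dim\calF_0+2i$. But $\calF_i$ contains the $3(i+1)$ functions $x^{2^j},y^{2^j},(xy)^{2^j}$ with $j\leqslant i$. For large $i$ these are dependent. So the curve $(x,y,xy)$ lies in a coset of a connected two-dimensional subgroup of $\mathbb G_a^3$. This subgroup is defined by an irreducible additive polynomial $\Psi$, and $X$ is a component of a curve $\Psi(x,y,xy)=c$.

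The degree of that curve is the degree in $z$ of $\Psi(z,az,az^2+bz)$. This polynomial is separable, because $\Psi$ is not a square. Since $(a,b,z)\mapsto(z,az,az^2+bz)$ is an open immersion for $z\ne0$, its quotient by $z$ is irreducible over $F$. The roots of the quotient include the differences of the values of $x$ at distinct points of $\Omega$. Every nonzero vector is a difference of two points of $\Omega$, and $x$ is affine, so these differences form a $G$-stable set of $2^{2n}-1$ elements. The degree is therefore $2^{2n}$.
\end{proof}

This completes the classification of plane curves.

\section{Space curves and examples}\label{space}

The partial derivatives of \eqref{xy} are $\Phi_1'+\Phi_3'y$ and $\Phi_2'+\Phi_3'x$, where the $\Phi_i'$ are constants. If $\Phi_3'=0$, the affine curve is smooth and its tangents are parallel. Otherwise a translation makes $\Phi_1'=\Phi_2'=0$, and all tangents pass through the origin. Thus a curve of type \ref{quad} is strange, and only its strange point can be an affine singular point.

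\begin{proof}[Proof of Theorem~\ref{main}]
Let $r\geqslant3$, and let $X'$ be the plane curve obtained from $X$ by successive projections from general points. It has the same group $G$ by \cite[Proposition 1.10]{Rathmann}, and it has the same singular branches. If $X$ is strange, then so is $X'$, with the same branches over the strange point. If $X$ is not strange, then its image in $\PP^3$ has three pairwise skew tangents. Their common transversals sweep out a quadric, which misses the last center of projection. So $X'$ is not strange.

The last center lies on a general secant. Hence $X'$ has a singular point $Z$, not a strange point, whose $k$ branches are nonsingular. Here $k$ is the number of points on a general secant. Counting the secants through one point of a general plane section gives $k(k-1)<d$.

The Hermitian curve and the curve of type \ref{seven} have no such point. If $X'$ is as in Proposition~\ref{rank2}, then $Z$ lies at infinity. The leading coefficient of $x$ or $y$ along $Z^*$ is then a nonzero affine function of weight at most $k$. Lemma~\ref{code}\ref{weight} gives $d\leqslant3k\leqslant k(k-1)$, a contradiction.

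Suppose that $X'$ is of type \ref{oct}. General projection preserves the degree of the Gauss map of a nonstrange curve \cite[Theorem 2.1]{Kaji}. So the tangents of $X$ sweep out a surface of degree $d^*=2$, which must be a smooth quadric. On it $X$ has bidegree $(6,2)$, and the projection of degree $6$ is inseparable. A ramification point of the other projection is then a singular branch at a double point. It gives a transposition in $G$, a contradiction.

If $X'$ is of type \ref{spor}, then so is $X$. In the remaining cases $C=\PP^1$, and the net defining $X'$ lies in one of the spaces of polynomials in \ref{add}--\ref{her}. As a subspace of $H^0(C,\calO(d))$, the space in \ref{her} does not depend on the coordinate $t$. The space in \ref{add} depends only on the singular branch $t=\infty$. The space in \ref{lin} depends only on the singular branch $t=\infty$ and on the branch $t=0$ over the strange point. So there are finitely many possible subspaces. One of them contains a general net in the linear system of $X$, hence the whole system.

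We turn to the converse. In type \ref{add} the generic section is a coset of an $\F_p$-space. In type \ref{lin} the substitution $t=z^{q-1}$ identifies it with the set of lines in an $\F_q$-space. In type \ref{her} it is a M\"obius image of $\PP^1(\F_q)$. This gives the stated inclusions.

In type \ref{quad}, restricting \eqref{xy} to a line shows that $G$ is a subquotient of $\AGL_N(2)$, and a subgroup if $d=2^N$. So $\#G<d!/2$. If $d=2^{n-1}(2^n\pm1)$, then Proposition~\ref{groups} leaves only $G=\Symp_{2n}(2)$. In type \ref{oct}, the substitution $z=(u^2+c_1u+c_2)w$ gives an equation $z^2+z=f(u)$ with $\deg f=5$, so the curve has genus $2$. The functions $u$ and $w^2$ generate its function field and have the different degrees $2$ and $6$, so the map to the plane is birational of degree $8$. The inclusion $G\subset\AGL_3(2)$ follows from \eqref{octic}.

In type \ref{seven}, $G$ is the Galois group of $t^9+at^2+b$. Abhyankar \cite[Section 11, (I.2)]{Abhyankar} found that $t^9+at^2+1$ has Galois group $\PSL_2(8)$ over $K(a)$ when $p=7$. Adjoining $b^{1/9}$ shows that this group is normal in $G$. Since $\AGL_1(7)$ is a subquotient of $G$, we get $G=\PGaL_2(8)$.
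\end{proof}

\begin{remark}
The last computation shows that $x^9+ax^2+b$ and $x^9+ax^7+b$ in characteristic $7$ have to be added to the exceptional trinomials in \cite[Theorem 1.6]{Kadets}.
\end{remark}

\begin{example}
For $N\geqslant3$ the curve $y=x^{2^N}+x^2y^2$ is of type \ref{quad}. With $z=x^2y$ it becomes $z^2+z=x^{2^N+2}$, so it is irreducible of genus $2^{N-2}$.
\end{example}

\begin{example}
Both symplectic actions occur for every $n\geqslant3$. Let $p=2$ and $\epsilon\in\{0,1\}$, and put
\[x=t^{-2^n}\Bigl(\epsilon+\sum_{i=0}^{n-1}t^{2^i(2^n+1)}\Bigr),\qquad y=t^{2^{n-1}}.\]
For $\epsilon=0$ the function $x$ is one of the polynomials of Cohen and Matthews \cite{CM}. We have $x^2y^2+x=t^{2^{2n}}+t$. Hence $t\in K(x,y)$, and the image has degree $2^{n-1}(2^n-1)+2^n\epsilon$. The two images are the components of
\[(xy)^{2^n}+x^{2^{n-1}}+y^{2^{2n}}+y=0.\]
By Theorem~\ref{main} each has sectional monodromy group $\Symp_{2n}(2)$.
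\end{example}

\begin{example}\label{M12}
Let $p=3$ and let $X$ be the curve $(1:t^2(t-1):t^{11}(t-1))$, so that $d=12$ and $q=9$. Modulo $t^{11}(t-1)+at^2(t-1)+b$, the space
\[U=\langle1,\ t,\ t^2,\ t^4,\ t^5,\ t^8-t^7\rangle_F\]
is stable under $f\mapsto t(t-1)f^3$. Thus $\sqrt{t(t-1)}\,U$ is stable under cubing. Over a separable closure of $F$ it is therefore spanned by a six-dimensional space of $\F_3$-valued functions on the conjugates of $(t,\sqrt{t(t-1)})$, and these functions separate the conjugates. So $G$ is a subquotient of $\GL_6(3)$. The order of this group is not divisible by $25$, hence $G\not\supset A_{12}$. By Theorem~\ref{main}, $G$ is $M_{11}$ or $M_{12}$. The $3$-group $W$ has an orbit of size $9$, which cannot happen for $M_{11}$ acting on $12$ points. Hence $G=M_{12}$.
\end{example}

\begin{thebibliography}{KMT20}

\bibitem[Abh92]{Abhyankar} S.~S. Abhyankar, \emph{Galois theory on the line in nonzero characteristic}, Bull. Amer. Math. Soc. (N.S.) \textbf{27} (1992), 68--133.

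\bibitem[BH91]{BH} E.~Ballico and A.~Hefez, \emph{Non-reflexive projective curves of low degree}, Manuscripta Math. \textbf{70} (1991), 385--396.

\bibitem[CM94]{CM} S.~D. Cohen and R.~W. Matthews, \emph{A class of exceptional polynomials}, Trans. Amer. Math. Soc. \textbf{345} (1994), 897--909.

\bibitem[GSV19]{GSV} T.~Grundh\"ofer, M.~J. Stroppel and H.~Van Maldeghem, \emph{Embeddings of hermitian unitals into pappian projective planes}, Aequationes Math. \textbf{93} (2019), 927--953.

\bibitem[Kad18]{Kadets} B.~Kadets, \emph{Sectional monodromy groups of projective curves}, arXiv:1809.07293.

\bibitem[Kaj89]{Kaji} H.~Kaji, \emph{On the Gauss maps of space curves in characteristic $p$}, Compositio Math. \textbf{70} (1989), 177--197.

\bibitem[KMT19]{KMT} A.~Kleshchev, L.~Morotti and P.~H. Tiep, \emph{Irreducible restrictions of representations of symmetric and alternating groups in small characteristics}, arXiv:1903.09854.

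\bibitem[Mor80]{Mortimer} B.~Mortimer, \emph{The modular permutation representations of the known doubly transitive groups}, Proc. London Math. Soc. (3) \textbf{41} (1980), 1--20.

\bibitem[Rat87]{Rathmann} J.~Rathmann, \emph{The uniform position principle for curves in characteristic $p$}, Math. Ann. \textbf{276} (1987), 565--579.

\bibitem[Yie02]{Yie} I.~Yie, \emph{Mathieu group coverings and Golay codes}, J. Korean Math. Soc. \textbf{39} (2002).

\end{thebibliography}

\end{document}
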